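\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\cT}{\mathcal{T}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Blow-up with a localized Brinkman damping]{Small data blow-up for the compressible Euler system with a localized damping of Brinkman type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A constant friction prevents the formation of singularities in small solutions of the compressible Euler equations. We prove that a localized friction need not do so, even if it meets every acoustic ray. In a planar annulus, for an explicit class of smooth dampings and for generic radial dampings with a prescribed zero set, there are initial data tending to the state of rest in $C^\infty$ whose solutions break down in finite time. The damping may be positive outside a single circle, in which case the linearized acoustic system is strongly stable. The damping itself causes the singularity. It builds a shear layer of vanishing thickness, the Kelvin--Helmholtz instability of this layer emits sound, and the sound steepens before it can be absorbed.
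\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the damped isentropic Euler system
\begin{equation}\label{euler}
\left\{
\begin{array}{ll}
\rho_t+\div(\rho u)=0 & \text{in }\Omega\times\R^+,\\
\rho(u_t+u\cdot\nabla u)+\nabla p(\rho)+b\,\rho u=0 & \text{in }\Omega\times\R^+,\\
u\cdot n=0 & \text{on }\partial\Omega\times\R^+,\\
\rho(0,\cdot)=\rho^0,\quad u(0,\cdot)=u^0 & \text{in }\Omega .
\end{array}
\right.
\end{equation}
Here $\Omega$ is a smooth bounded domain with normal $n$, the pressure is $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and $b=b(x)\ge0$ is smooth. The Brinkman term $b\rho u$ describes the drag of a porous medium. It is also added to fluid equations in computations, to penalize an obstacle \cite{ABF} or to absorb waves. In these uses it acts on only a part of the domain.

Linearizing \eqref{euler} at the state of rest $(\rho,u)=(1,0)$ gives the acoustic system
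\begin{equation}\label{acoustic}
\varrho_t+\div u=0,\qquad u_t+\nabla\varrho+b\,u=0,\qquad u\cdot n|_{\partial\Omega}=0,\qquad \int_\Omega\varrho\ud x=0 .
\end{equation}
Ammari, Feireisl and Nicaise \cite{AFN} proved that every solution of \eqref{acoustic} converges to a stationary one as soon as $b\not\equiv0$. Ammari, Hassine and Robbiano \cite{AHR} obtained from Carleman estimates the high frequency resolvent bound that corresponds to logarithmic decay, with no assumption on the geometry of $\{b>0\}$. The nonlinear question behind these results is the following.

\begin{quote}
\emph{Does a localized damping keep all small smooth solutions of \eqref{euler} smooth for all time?}
\end{quote}

The two extreme cases are classical. Without damping, arbitrarily small smooth data in the whole space develop singularities; see Sideris \cite{Sideris}, and Rammaha \cite{Rammaha}, Alinhac \cite{Alinhac} and Luk and Speck \cite{LS} for the plane. If $b$ is a positive constant, small smooth solutions are global. This is due to Wang and Yang \cite{WY} and Sideris, Thomases and Wang \cite{STW} in the whole space, and to Pan and Zhao \cite{PZ} in bounded domains. Between these cases, blow-up is known for dampings that fade at large times or distances \cite{HY,Sugiyama}, where a sound wave can outrun the friction.

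These results suggest that the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR} should be sufficient. If every ray meets $\{b>0\}$ within a fixed time, a sound wave of size $\eps$ is absorbed in a time of order one, whereas it needs a time of order at least $1/\eps$ to steepen.

We show that this expectation is wrong. In a planar annulus, for smooth radial dampings which satisfy the geometric control condition, we construct data that tend to rest in $C^\infty$ and whose solutions have a finite lifespan (Theorem \ref{thm:main}). This behavior is generic among radial dampings that are flat on a prescribed set, and it occurs even for dampings that vanish only on one circle (Theorem \ref{thm:generic}). To our knowledge, no small data blow-up result for \eqref{euler} under geometric control was previously available. Two limits of the result should be stated: the domain and the damping are rotation invariant, and the proof does not describe the singularity.

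The proof has three stages. First, a small circular flow remains smooth forever, but the damping sharpens it, at the edge of $\{b>0\}$, into a shear layer of thickness $(\log t)^{-2}$. That a distributed drag creates an unstable mixing layer is familiar in the physics of flows over vegetation \cite{RFB}.

Second, we show that perturbations which are initially tiny in $C^\infty$ reach a fixed size at the scale of the layer. The unstable mode is the classical long wave one \cite{Miles,DH}, and the nonlinear argument uses approximate solutions of high order, following Grenier \cite{Grenier}. Our background depends on time, and we have no sharp upper bound for its linearized flow. We replace that bound by a maximization over the terms of the expansion.

Third, we prove that a smooth solution cannot survive such an event. The Reynolds stress of the perturbation is a source of sound, as in Lighthill's theory \cite{Lighthill}, and it has a sign. We use this sign as in \cite{Sideris}, through the test function method \cite{MP}. This last stage takes a time comparable to the thickness of the layer, so the damping has no time to act.

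Section \ref{section2} collects the standard facts we need and ends with the main statements. Section \ref{section3} constructs the shear layer and proves its linear instability. The blow-up is proved in Section \ref{section4}.

\section{Preliminaries}\label{section2}

From now on
\[
\Omega=\{x\in\R^2:\ r_-<|x|<r_+\},\qquad 0<r_-<1<r_+ .
\]
We use polar coordinates $(r,\theta)$ and write $u=v\,e_r+w\,e_\theta$. A \emph{damping} is a nonnegative function $b\in C^\infty([r_-,r_+])$ of the variable $r$. The letters $C$ and $\delta$ denote large and small positive constants.

Smooth data with positive density that satisfy the compatibility conditions of every order generate a unique maximal solution of \eqref{euler} in $C^\infty([0,T^*)\times\overline\Omega)$ with $\rho>0$; see \cite{BdV,Schochet}. The compatibility conditions hold for all data in
\[
\mathcal X=\{(\rho^0,u^0):\ \rho^0>0,\ (\rho^0-1,u^0)\in C_c^\infty(\Omega)\}.
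\]
We say that a datum \emph{blows up} if $T^*<\infty$. By uniqueness, a solution keeps every rotation symmetry of its datum.

We shall compare solutions by means of the relative energy \cite{Dafermos}. Set
\[
p(\rho|\bar\rho)=p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho),\qquad
\mathcal H=\tfrac12\rho|u-\bar u|^2+\tfrac1{\gamma-1}\,p(\rho|\bar\rho).
\]
If $(\bar\rho,\bar u)$ and $(\rho,u)$ are smooth solutions with dampings $b$ and $\tilde b$ respectively, integration by parts gives
\begin{multline}\label{relative}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\mathcal H\ud x
=-\int_\Omega\rho\,\big((u-\bar u)\cdot\nabla\bar u\big)\cdot(u-\bar u)\ud x\\
-\int_\Omega p(\rho|\bar\rho)\div\bar u\ud x
-\int_\Omega\rho\,(\tilde bu-b\bar u)\cdot(u-\bar u)\ud x .
\end{multline}

The origin of the singularity can already be seen in \eqref{acoustic}, which has the solutions
\[
\varrho=0,\qquad u=e^{-tb(r)}w^0(r)\,e_\theta .
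\]
They carry no sound, so geometric control says nothing about them, and their gradient grows near the edge of $\{b>0\}$. They also show that, when such an edge exists, the generator has no bounded inverse on the orthogonal complement of its kernel. For our dampings, the resolvent bound of \cite{AHR} therefore yields a decay rate only under a further restriction on the data.

We shall work with the usual smooth way of switching on a damping. We assume that there are an open interval $I_0\Subset(r_-,r_+)$ containing $1$ and a smooth positive function $\beta$ such that
\begin{equation}\label{edge}
b(r)=0\quad(r\in I_0,\ r\le1),\qquad b(r)=\beta(r)\,e^{-1/(r-1)}\quad(r\in I_0,\ r>1).
\end{equation}
Nothing is required outside $I_0$. If $b>0$ on $(1,r_+]$, the geometric control condition holds, since every ray in the annulus reaches the outer boundary within a fixed time. After shrinking $I_0$ we have, for $r\in I_0$ with $r>1$ and all $n\ge0$,
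\begin{equation}\label{bder}
b'\ge\tfrac12(r-1)^{-2}b,\qquad |b^{(n)}|\le C_n(r-1)^{-2n}b\le C_n'\,b^{3/4}.
\end{equation}
We fix $\chi\in C_c^\infty(I_0)$ with $\chi(1)>0$. Both theorems of the paper follow from the next proposition.

\begin{prop}\label{prop:main}
Let $b$ satisfy \eqref{edge} and let $\eps>0$ be small enough. The solution of \eqref{euler} with datum $(1,\eps\chi\,e_\theta)$ is global. This datum is the limit in $C^\infty(\overline\Omega)$ of a sequence $(\rho^0_m,u^0_m)\in\mathcal X$ with the following property. For each $m$ there is $\eta_m>0$ such that $(\rho^0_m,u^0_m)$ blows up for every damping $\tilde b$ with $\|\tilde b-b\|_{C^3}\le\eta_m$.
\end{prop}

Taking $\tilde b=b$, letting $\eps\to0$ and choosing a diagonal sequence, we obtain the main result.

\begin{thm}\label{thm:main}
Let $\gamma>1$ and let $b$ be any damping satisfying \eqref{edge}. There is a sequence of data in $\mathcal X$, converging to $(1,0)$ in $C^\infty(\overline\Omega)$, for which the smooth solutions of \eqref{euler} have finite lifespans.
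\end{thm}

The explicit profile in \eqref{edge} is not essential. Given a closed set $K\subset[r_-,1]$ containing $1$, let $\mathcal D_K$ be the set of dampings that vanish to infinite order on $K$. With the $C^\infty$ topology it is a complete metric space.

\begin{thm}\label{thm:generic}
For every $b$ in a dense $G_\delta$ subset of $\mathcal D_K$, the zero set of $b$ is exactly $K$ and the conclusion of Theorem \ref{thm:main} holds.
\end{thm}

\begin{proof}
Let $\psi\in C_c^\infty(\R;[0,1])$ equal $1$ near $0$, and let $b\in\mathcal D_K$. The dampings
\[
\Big(1-\psi\Big(\frac{r-1}{\eta}\Big)\Big)b(r)+\eta\,e^{-1/(r-1)}\mathbf 1_{r>1}
\]
belong to $\mathcal D_K$ and satisfy \eqref{edge}. They tend to $b$ as $\eta\to0$, because $b$ is flat at $1$. Let $\mathcal O_n$ be the interior of the set of $b\in\mathcal D_K$ for which some datum in $\mathcal X$ with $\|(\rho^0-1,u^0)\|_{C^n}<1/n$ blows up. By Proposition \ref{prop:main}, $\mathcal O_n$ contains every element of $\mathcal D_K$ satisfying \eqref{edge}, so it is dense. Positivity on a given compact subset of $[r_-,r_+]\setminus K$ is also an open and dense condition. Baire's theorem concludes the proof.
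\end{proof}

\begin{remark}\rm
All the dampings of Theorem \ref{thm:generic} satisfy the geometric control condition. For $K=\{1\}$ they are positive almost everywhere. Then \eqref{acoustic} has no nonzero stationary solution, and by \cite{AFN} all its finite energy solutions tend to zero. Solutions independent of the last variables give the same blow-up results in $\Omega\times\mathbb T^{d-2}$ for every $d\ge3$.
\end{remark}

\section{Shear layer estimates}\label{section3}

In the rest of the paper $b$ satisfies \eqref{edge}, and $(\bar\rho,\bar v,\bar w)(t,r)$ is the rotation invariant solution with datum $(1,0,\eps\chi)$. A bar never denotes complex conjugation. We put
\[
\jt=t+e,\qquad \ell(t)=\log\jt,\qquad \Lambda(t)=\ell(t)^2 .
\]

\subsection{Formation of the layer}

\begin{prop}\label{prop:layer}If $\eps>0$ is small enough, this solution is global and has the following properties.
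\begin{itemize}
\item[(i)] We have $|\bar\rho-1|+|\bar w|+\jt\Lambda|\bar v|\le C\eps$. For all derivatives $\partial^\alpha$ in $(t,r)$,
\[
|\partial^\alpha\bar w|+|\partial^\alpha\partial_t\bar w|+|\partial^\alpha\nabla_{t,r}(\bar\rho,\bar v)|\le C_\alpha\Lambda^{|\alpha|}.
\]
\item[(ii)] There are constants $\rho_*>0$, $0<W\le C\eps$ and a function $r_*(t)\to1$ such that, with $\mathcal U(y)=W\exp(-e^y)$ and as $t\to\infty$,
\[
(\bar\rho,\bar w)\big(t,r_*(t)+y/\Lambda\big)\to(\rho_*,\mathcal U(y))\quad\text{locally uniformly in }y,
\]
\[
\sup_r\big|\Lambda^{-1}\partial_r\bar w(t,r)-\mathcal U'\big(\Lambda(r-r_*(t))\big)\big|\to0 .
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $R(t,a)=a+\zeta(t,a)$ be the radius of the particles that start at radius $a$. Thus $\zeta=0$ at $a=r_\pm$ and $\zeta=\zeta_t=0$ at $t=0$. Along these particles,
\[
\bar\rho=\frac a{RR_a},\qquad \bar v=\zeta_t,\qquad R\bar w=\Gamma:=\eps a\chi(a)e^{-J},\qquad J(t,a)=\int_0^tb(R(s,a))\ud s .
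\]
The radial momentum equation is
\[
\zeta_{tt}+b(R)\zeta_t-\frac{p'(\bar\rho)}{R_a}\Big(\frac{\zeta_{aa}}{R_a}+\frac{R_a}R-\frac1a\Big)=S:=\frac{\Gamma^2}{R^3}.
\]
We write it as
\begin{equation}\label{lagr}
\zeta_{tt}+b(a)\zeta_t+\mathcal K\zeta=(A-1)\zeta_{aa}+B+S,\qquad \mathcal K\zeta=-\big(a^{-1}(a\zeta)_a\big)_a .
\end{equation}
Here $A=A(a,\zeta,\zeta_a)$ is smooth with $A(a,0,0)=1$, and $B=B(a,\zeta,\zeta_a,\zeta_t)$ is smooth and vanishes to second order at $(\zeta,\zeta_a,\zeta_t)=0$. In this proof all norms are taken in $a$, and $\|\cdot\|$ is the $L^2$ norm. For $T<T^*$ define
\begin{multline*}
X=\sup_{t\le T}\Big(\|\zeta\|_{C^2}+\jt\Lambda\|\zeta_t\|_{W^{2,1}}+\jt\|\zeta_t\|_{H^2}\\
+\jt^{3/2}\big(\|\zeta_{tt}\|_{H^1}+\|\zeta_{ttt}\|\big)\Big).
\end{multline*}
In Steps 1 and 2 we assume that $X$ is smaller than a fixed small constant.

\smallskip\noindent\textbf{Step 1: the source.}
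Since $W^{2,1}\subset C^1$, for $s\le t$ we have
\begin{equation}\label{drift}
|\zeta_t|+|\zeta_{ta}|\le\frac{CX}{\jt\Lambda},\qquad |R(t,a)-R(s,a)|\le CX\Big(\frac1{\ell(s)}-\frac1{\ell(t)}\Big).
\end{equation}
Only the labels $a\in\supp\chi$ contribute to $S$, and for them $R\in I_0$. Put $g=b(R(t,a))$. If $g\ge\jt^{-3}$, then $R-1\ge\delta/\ell$, and \eqref{bder} and \eqref{drift} give $b(R(s,a))\ge\delta g$ for $t/2\le s\le t$. Therefore
\begin{equation}\label{Jlow}
J\ge\delta\,t\,g\qquad\text{whenever }g\ge\jt^{-3}.
\end{equation}
It follows that $g^ne^{-J}\le C_n\jt^{-n}$ for every real $n>0$. Moreover
\[
\int_{\supp\chi}g\,e^{-J}\ud a\le C\jt^{-3}+C\int_{I_0}b\,e^{-\delta tb}\ud r\le\frac C{\jt\Lambda}.
\]
For the last inequality, the set where $b\ge\jt^{-1/2}$ contributes an exponentially small amount, and on its complement $b\le C\Lambda^{-1}b'$. Now $S_t=-(2g+3\zeta_t/R)S$ and $|g_t|\le Cg^{3/4}|\zeta_t|$. Hence
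\begin{equation}\label{source}
\|S\|_{L^\infty}+\jt\Lambda\|S_t\|_{L^1}+\jt\|S_t\|+\jt^{3/2}\|S_{tt}\|\le C\eps^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: the bound $X\le C\eps^2$.}
Suppose that $z$ vanishes at $r_\pm$ and solves
\begin{equation}\label{zeq}
z_{tt}+bz_t+\mathcal Kz=(A-1)z_{aa}+f .
\end{equation}
Then $\mathsf z=a^{1/2}z$ satisfies $\mathsf z_{tt}+b\mathsf z_t-A\mathsf z_{aa}=O(|f|+|z|+X|z_a|)$, and $|A-1|+|A_t|+|A_a|\le CX$. Choose a smooth $\phi$ with $\phi(r_\pm)=0$ and $\phi'=1$ outside a compact subset of $\{b>0\}$. For a small fixed $\delta_0>0$, the quantity
\[
\mathcal E=\frac12\int(\mathsf z_t^2+A\mathsf z_a^2)\ud a+\delta_0\int\mathsf z_t\Big(\phi\,\mathsf z_a+\frac{1-\phi'}2\,\mathsf z\Big)\ud a
\]
is equivalent to $\|z\|_{H^1}^2+\|z_t\|^2$. Up to errors $O(X\mathcal E+(\|f\|+\|z\|)\mathcal E^{1/2})$, the derivative of its first term is $-\int b\mathsf z_t^2$, and the derivative of its second integral is
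\[
-\frac12\int(\mathsf z_t^2+\mathsf z_a^2)+\int(1-\phi')\mathsf z_t^2+O\big(\|b\mathsf z_t\|\,\mathcal E^{1/2}\big).
\]
As $|1-\phi'|\le Cb$, we obtain
\begin{equation}\label{lyap}
\mathcal E'\le-\delta\mathcal E+C\big(\|z\|^2+\|f\|^2\big).
\end{equation}

The function $z=\zeta_{tt}$ solves \eqref{zeq} with $f=2A_t\zeta_{taa}+A_{tt}\zeta_{aa}+B_{tt}+S_{tt}$. By \eqref{source} and the definition of $X$,
\[
\|f\|+\|(A-1)z_{aa}\|_{H^{-1}}\le C(\eps^2+X^2)\jt^{-3/2}.
\]
The left side of \eqref{zeq} is a one-dimensional damped wave operator with $b\not\equiv0$. Its semigroup is exponentially stable in $H^1_0\times L^2$ (see for instance \cite{BLR}), hence also in $L^2\times H^{-1}$. Duhamel's formula gives $\|z\|\le C(\eps^2+X^2)\jt^{-3/2}$, and \eqref{lyap} then gives the same bound for $\mathcal E^{1/2}$.

Next we read \eqref{lagr} and its time derivative as elliptic equations for $\zeta$ and $\zeta_t$. With Dirichlet conditions, $\mathcal K^{-1}$ maps $L^n$ into $W^{2,n}$ for $1\le n\le\infty$. We take $n=\infty$ for $\zeta$ and $n=1,2$ for $\zeta_t$. Together with \eqref{source} and the bounds just proved, this yields $X\le C(\eps^2+X^2)$. By continuity, $X\le C\eps^2$ for all $T<T^*$.

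\smallskip\noindent\textbf{Step 3: higher derivatives.}
We prove by induction on $j\ge3$ that
\begin{equation}\label{timeder}
\|\partial_t^{j-1}\zeta\|_{H^2}+\|\partial_t^j\zeta\|_{H^1}+\|\partial_t^{j+1}\zeta\|\le C_j\jt^{-3/2}.
\end{equation}
Let $z=\partial_t^j\zeta$. From Step 2 and the earlier cases, $\|z\|+\|\partial_t^{j-1}\zeta\|_{H^1}\le C_j\jt^{-3/2}$ and $\|\partial_t^i\zeta\|_{H^2}\le C_j\jt^{-1}$ for $1\le i\le j-2$. As in Step 1, it follows that $|\partial_t\Gamma^2|\le C\jt^{-1}$ and $|\partial_t^i\Gamma^2|\le C_j\jt^{-3/2}$ for $2\le i\le j$. Differentiating \eqref{lagr} $j-1$ times gives
\[
\|\partial_t^{j-1}\zeta\|_{H^2}\le C_j\big(\mathcal E^{1/2}+\jt^{-3/2}\big).
\]
Differentiating it $j$ times gives \eqref{zeq}. The part of $f$ which is linear in $(z,z_a,z_t)$ and contains no other factor produced by the differentiation has coefficients $O(\eps^2)$, uniformly in $j$. Every other term contains $\partial_t^i\Gamma^2$ with $i\ge2$, or at least two differentiated factors. In the latter case at most one factor has been differentiated $j-1$ times. Thus
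\[
\|f\|\le\big(C\eps^2+C_j\jt^{-1}\big)\mathcal E^{1/2}+C_j\jt^{-3/2},
\]
and \eqref{timeder} follows from \eqref{lyap} and Gronwall's lemma.

We now prove by induction on $n$ that, for all $j\ge0$,
\begin{equation}\label{spaceder}
|\partial_a^n\partial_t^j\Gamma|+|\partial_a^n\partial_t^j\zeta_{aa}|\le C_{n,j}\Lambda^n .
\end{equation}
For $n=0$ this follows from \eqref{timeder} and \eqref{lagr}. Separating the cases $b\ge\jt^{-3}$ and $b<\jt^{-3}$ in \eqref{bder}, we find
\begin{equation}\label{bder2}
|b^{(i)}|\le C_i\Lambda(t)^i\big(b+\jt^{-2}\big)\quad\text{on }I_0 .
\end{equation}
The induction hypothesis gives $|\partial_a^i\partial_t^jR|\le C\Lambda^{i-1}$ for $1\le i\le n+1$. By the chain rule, on $\supp\chi$,
\begin{equation}\label{Jder}
|\partial_a^n\partial_t^jJ|\le C_{n,j}\Lambda^n(1+J).
\end{equation}
Since $(1+J)^ie^{-J}$ is bounded for each $i$, this proves \eqref{spaceder} for $\Gamma$. Solving \eqref{lagr} for $\zeta_{aa}$ then proves it for $\zeta_{aa}$.

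All derivatives are therefore bounded on bounded time intervals, and $T^*=\infty$. The Eulerian derivatives are $R_a^{-1}\partial_a$ and $\partial_t-\zeta_tR_a^{-1}\partial_a$, so \eqref{drift} and \eqref{spaceder} give (i). For $\partial_t\bar w$ one uses the equation $\partial_t\bar w=-\bar v\,\partial_r\bar w-(\bar v/r+b)\bar w$ and the bound $\Lambda|\bar v|\le C$.

\smallskip\noindent\textbf{Step 4: the profile.}
By \eqref{drift}, $R(t,\cdot)$ converges in $C^1$ to a map $R_\infty$. Hence $\bar\rho(t,\cdot)$ converges uniformly, and we let $\rho_*$ be the value of the limit at $r=1$. Let $a_\infty=R_\infty^{-1}(1)=1+O(\eps^2)$.

For large $t$ define $r(t)\in I_0$ by $t\,b(r(t))=1$, so that $r(t)-1=(1+o(1))/\ell(t)$. For bounded $y$, let $a$ be the label with $R(t,a)=r(t)+y/\Lambda(t)$, and put $g_y(s)=b(R(s,a))$. Then $a\to a_\infty$ and $t\,g_y(t)\to e^y$.

For $s\le\sqrt t$, \eqref{drift} gives $R(s,a)-1\le2/(3\ell(s))$, and so
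\begin{equation}\label{early}
g_y(s)\le C\langle s\rangle^{-3/2}.
\end{equation}
By dominated convergence, $\int_0^{\sqrt t}g_y\ud s$ tends to $J_\infty=\int_0^\infty b(R(s,a_\infty))\ud s<\infty$.

For $\sqrt t\le s\le t$, \eqref{drift} gives $R(s,a)-1\ge1/(2\ell(t))$. Thus $|\partial_s\log g_y|\le1/(2s)$, and
\[
(s/t)^{1/2}\le g_y(s)/g_y(t)\le(t/s)^{1/2}.
\]
In particular $j_0(t)=\int_{\sqrt t}^tg_0\ud s$ lies in $[1/2,2]$. When $s/t$ is bounded below, we have $R_a(s,\cdot)-R_a(t,\cdot)\to0$, and $b'/b=(1+o(1))\Lambda(t)$ at the points involved. Therefore $g_y(s)/g_0(s)\to e^y$. It follows that
\[
J(t,a)=J_\infty+j_0(t)e^y+o(1).
\]
This proves the first limit in (ii), with $W=\eps a_\infty\chi(a_\infty)e^{-J_\infty}$ and $r_*=r(t)-\Lambda^{-1}\log j_0(t)$.

By (i), this limit may be differentiated, locally uniformly in $y$. It remains to show that $\Lambda^{-1}\partial_a\Gamma$ is small when $|R(t,a)-r(t)|\ge Y/\Lambda$, with $Y$ large and $t\to\infty$. Recall that $b$ is nondecreasing on $I_0$ and that $R$ is increasing in $a$. If $R(t,a)\ge r(t)+Y/\Lambda$, then $J\ge\delta e^Y$ by \eqref{Jlow}, and \eqref{Jder} gives the claim. If $R(t,a)\le r(t)-Y/\Lambda$, then $b(R(s,a))\le g_{-Y}(s)$. By \eqref{bder}, \eqref{early} and \eqref{bder2},
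\[
|\partial_aJ|\le C\int_0^{\sqrt t}\langle s\rangle^{-9/8}\ud s+C\Lambda\int_{\sqrt t}^t\big(g_{-Y}+\jt^{-2}\big)\ud s\le C\Lambda\big(e^{-Y}+o(1)\big).
\]
This completes the proof.
\end{proof}

\subsection{The equations at the scale of the layer}

We fix a small $\eps$ once and for all. Let $k>0$ be a small number, to be chosen in Lemma \ref{lem:KH}. For a large integer $m$ define
\[
T_m\ \text{ by }\ k\Lambda(T_m)=m,\qquad \cT=mT_m,\qquad \tau_1=\cT/\log T_m .
\]
From now on, constants may depend on $\eps$ and $k$ but not on $m$, and $o(1)$ refers to $m\to\infty$.

We consider flows that are invariant under the rotation of angle $2\pi/m$, in the variables
\[
\tau=mt,\qquad \vartheta=m\theta\in\R/2\pi\mathbb Z,\qquad y=mr\in[mr_-,mr_+].
\]
Write the sound speed as $c=\rho^\nu=1+\nu h$, with $\nu=(\gamma-1)/2$, and let $V=(h,v,w)$. For $Z=(Z^h,Z^v,Z^w)$ set $D=\partial_\tau+v\partial_y+r^{-1}w\partial_\vartheta$ and
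\[
\mathcal M(V)Z=\big(DZ^h+c(Z^v_y+r^{-1}Z^w_\vartheta),\ \ DZ^v+cZ^h_y,\ \ DZ^w+cr^{-1}Z^h_\vartheta\big).
\]
This operator is symmetric hyperbolic. System \eqref{euler} becomes
\begin{equation}\label{scaled}
\mathcal P_b(V):=\mathcal M(V)V+\frac1m\Big(\frac{cv}r,\ bv-\frac{w^2}r,\ bw+\frac{vw}r\Big)=0,
\end{equation}
with $v=0$ on the boundary. We use the norms
\[
\|Z(\tau)\|_s=\sum_{|\alpha|\le s}\|\partial_{\tau,\vartheta,y}^\alpha Z(\tau)\|_{L^2(\mathrm d\vartheta\,\mathrm dy)},
\]
which include time derivatives. The constants in the Sobolev embeddings do not depend on $m$.

Let $\bar V$ be the solution of Proposition \ref{prop:layer}, and let $\bar c$ be its sound speed. For $0\le\tau\le2\cT$ we have $\Lambda\le Cm$. Part (i) of the proposition therefore gives:
\begin{equation}\label{slow}
\parbox{0.82\textwidth}{all derivatives of $\bar V$ are bounded; the product $\bar v\,\bar w_y$, all derivatives of $\bar h$, $\bar v$, $r$ of positive order, and $\bar w_\tau$ with all its derivatives are $O(1/m)$.}
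\end{equation}
Put
\[
U(y)=\mathcal U(y/k),\qquad c_*=\rho_*^\nu=1+O(\eps),\qquad y_*(\tau)=m\,r_*(\tau/m).
\]
On $[\tau_1,\cT]$ we have $\Lambda/m\to1/k$. By part (ii) and \eqref{slow}, for every sequence $\tau_m\in[\tau_1,\cT]$,
\begin{equation}\label{limit}
\begin{gathered}
(\bar c,\bar v,\bar w)(\tau_m+\tau,\ y_*(\tau_m)+y)\to(c_*,0,U(y))\quad\text{in }C^\infty_{\rm loc}(\R^2),\\
\sup_y\big|\bar w_y(\tau_m+\tau,\ y_*(\tau_m)+y)-U'(y)\big|\to0\quad\text{locally uniformly in }\tau .
\end{gathered}
\end{equation}
Comparing the second line at two times shows that $y_*(\tau_m+\tau)-y_*(\tau_m)\to0$ for each fixed $\tau$.

The system \eqref{scaled} is quadratic, so $\mathcal P_b(\bar V+Z)=\mathcal P'Z+\mathcal Q(Z,Z)$. The bilinear part satisfies $\|\mathcal Q(Z,Z')\|_s\le C_s\|Z\|_s\|Z'\|_{s+1}$ for $s\ge2$. The linear part is
\[
\mathcal P'Z=\mathcal M(\bar V)Z+(0,0,\bar w_yZ^v)+m^{-1}\mathcal BZ,
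\]
where the matrix $\mathcal B(\tau,y)$ is bounded with all its derivatives. Solutions of $\mathcal P'Z=F$ are always taken smooth, with $Z^v=0$ on the boundary. On each Fourier mode in $\vartheta$ this is a one-dimensional hyperbolic problem, which can be solved along characteristics in both directions of time. The energy identity reads
\begin{equation}\label{linenergy}
\frac12\frac{\mathrm d}{\mathrm d\tau}\|Z\|_0^2=-\iint\bar w_yZ^vZ^w\ud\vartheta\ud y+(F,Z)_{L^2}+O(1/m)\|Z\|_0^2 .
\end{equation}

The next lemma shows that, on finitely many modes, derivatives do not grow at a higher exponential rate than the solution itself.

\begin{lem}\label{lem:reg}
Fix integers $N,s\ge1$ and a number $\varsigma>0$. Let $\tau_0\in[0,\cT]$ and set
\[
[Z]_s=\max_{0\le\tau\le\cT}e^{-\varsigma|\tau-\tau_0|}\|Z(\tau)\|_s .
\]
If $m$ is large, $\mathcal P'Z=F$, and $Z$ contains only modes $e^{in\vartheta}$ with $|n|\le N$, then
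\[
[Z]_s\le C_{N,s,\varsigma}\big([Z]_0+[F]_s+\|Z(\tau_0)\|_s\big).
\]
\end{lem}

\begin{proof}
Let $\mathcal R=[Z]_{s-1}+[F]_s+\|Z(\tau_0)\|_s+m^{-1}[Z]_s$. By induction on $s$, it suffices to prove $[Z]_s\le C\mathcal R$. Note that $\partial_\vartheta$ acts as a bounded operator.

By \eqref{slow}, $\|\mathcal P'\partial_\tau^sZ\|_0\le\|F\|_s+Cm^{-1}\|Z\|_s$. The only $y$-derivative of $Z$ in the third equation is the term $\bar vZ^w_y$, and $\bar v\,\bar w_y=O(1/m)$. That equation therefore gives
\[
\|\bar w_y\,\partial_\tau^sZ^w\|_0\le C\big(\|Z\|_{s-1}+m^{-1}\|Z\|_s+\|F\|_s\big).
\]
We apply \eqref{linenergy} to $\partial_\tau^sZ$, divide by its norm and integrate from $\tau_0$. This gives $[\partial_\tau^sZ]_0\le C\mathcal R$.

Since $\bar c-|\bar v|\ge1/2$, the first two equations express $\partial_y(Z^h,Z^v)$ through $\partial_\tau(Z^h,Z^v)$, $Z$, $Z_\vartheta$ and $F$. Trading one $\partial_y$ at a time for $\partial_\tau$, we get $[(Z^h,Z^v)]_s\le C\mathcal R$.

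Finally, let $|\alpha|=s$ and let $\bar D$ be the vector field $D$ associated with $\bar V$. The third equation gives
\[
\|\bar D\partial^\alpha Z^w\|_0\le C\big(\|(Z^h,Z^v)\|_s+\|Z\|_{s-1}+m^{-1}\|Z\|_s+\|F\|_s\big).
\]
The field $\bar D$ is tangent to the boundary and its divergence is $O(1/m)$. Integrating from $\tau_0$ gives $[Z^w]_s\le C\mathcal R$.
\end{proof}

\subsection{Linear instability of the layer}

For $Z=\Re(e^{i\vartheta}Y)$, the limit of $\mathcal P'Z=0$ suggested by \eqref{limit} is $Y_\tau=\mathcal LY$, where
\[
-\mathcal LY=iUY+\big(c_*(Y^v_y+iY^w),\ \ c_*Y^h_y,\ \ ic_*Y^h+U'Y^v\big).
\]
The operator $\mathcal L$ is a bounded perturbation of a skew-adjoint operator on $L^2(\R;\mathbb C^3)$, so it generates a group. In this subsection $\|\cdot\|$ is the norm of that space.

\begin{lem}\label{lem:KH}
If $k$ is small enough, $\mathcal L$ has an eigenvalue with positive real part.
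\end{lem}

\begin{proof}
We look for an eigenvalue $-iW\mu$ with $|\mu-\frac{1+i}2|\le\frac14$. Put $\varpi=U-W\mu$, so that $|\varpi|\ge W/4$. The last two equations give $Y^v=ic_*Y^h_y/\varpi$ and $Y^w=i(U'Y^v+ic_*Y^h)/\varpi$. With $f=Y^h$ and $g=f'/\varpi^2$, the first equation becomes
\begin{equation}\label{ode}
f'=\varpi^2g,\qquad g'=(\varpi^{-2}-c_*^{-2})f .
\end{equation}
The limits of $\varpi$ at $\pm\infty$ are $\varpi_+=-W\mu$ and $\varpi_-=W(1-\mu)$. On each half-line $\pm y>0$, the coefficients of \eqref{ode} differ from their limits by $O(k)$ in $L^1$.

Let $\varkappa_\pm=(1-\varpi_\pm^2/c_*^2)^{1/2}=1+O(\eps^2)$. Volterra iteration gives solutions of \eqref{ode}, holomorphic in $\mu$, which decay exponentially at $\pm\infty$ and equal $(1,\mp\varkappa_\pm\varpi_\pm^{-2})+O(k)$ at $y=0$. Their determinant, multiplied by $W^2$, is
\[
\frac{\varkappa_+}{\mu^2}+\frac{\varkappa_-}{(1-\mu)^2}+O(k).
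\]
The function $\mu^{-2}+(1-\mu)^{-2}$ has exactly one zero in the closed disc, at its center. By Rouch\'e's theorem, the determinant vanishes somewhere in the disc if $\eps$, and then $k$, are small enough.
\end{proof}

We fix such a $k$. The next proposition turns this eigenvalue into growth for the true linearized flow, over the very long interval $[0,\cT]$.

\begin{prop}\label{prop:linear}
There is $\sigma>0$ with the following property. For every large $m$ there is a solution $Z_1=\Re(e^{i\vartheta}Y)$ of $\mathcal P'Z_1=0$ such that $Z_1(0)$ vanishes near the boundary and
\[
\max_{0\le\tau\le\cT}e^{-\sigma\tau}\|Z_1(\tau)\|_0\ge1 .
\]
Moreover, for each $s$ we have $\|Z_1(0)\|_s\le e^{-\sigma\cT}$ as soon as $m$ is large enough.
\end{prop}

\begin{proof}
Given a solution $\Re(e^{i\vartheta}Y)$ and $\tau\ge\tau_1$, let $\hat Y(\tau)\in L^2(\R;\mathbb C^3)$ be the function $y\mapsto Y(\tau,y_*(\tau)+y)$, extended by zero. Let $\mathcal S=e^{\mathcal L}$.

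\smallskip\noindent\textbf{Step 1: weak limits.}
Fix an integer $n\ge1$. Consider a sequence $m\to\infty$, times $\tau_m\in[\tau_1,\cT]$, and solutions $Y_m$ with $\hat Y_m(\tau_m)\rightharpoonup Y_\infty$. We claim that
\begin{equation}\label{weak}
\begin{gathered}
\hat Y_m(\tau_m+n)\rightharpoonup\mathcal S^nY_\infty,\\
\|\hat Y_m(\tau_m+n)\|^2-\|\hat Y_m(\tau_m)\|^2\to\|\mathcal S^nY_\infty\|^2-\|Y_\infty\|^2 .
\end{gathered}
\end{equation}
Move the origin to $(\tau_m,y_*(\tau_m))$. By \eqref{linenergy} and the equation, the functions $Y_m(\tau)$, $0\le\tau\le n$, are bounded in $L^2$ and equicontinuous in $H^{-1}_{\rm loc}$. By \eqref{limit}, every limit solves $Y_\tau=\mathcal LY$. This proves the first assertion.

By \eqref{linenergy} and \eqref{limit}, the difference of squares in \eqref{weak} equals
\[
-2\Re\int_0^n\big(U'Y_m^v,\,Y_m^w\big)_{L^2}\ud\tau+o(1).
\]
The equations show that $(\partial_\tau\pm c_*\partial_y)(Y_m^h\pm Y_m^v)$ and $\partial_\tau Y_m^w$ are relatively compact in $H^{-1}_{\rm loc}((0,n)\times\R)$. By the div-curl lemma \cite{Murat}, the Hermitian products of $Y_m^h\pm Y_m^v$ with $Y_m^w$ converge in distributions to the products of the limits. They are bounded in $L^\infty_\tau L^1_y$, and $U'$ tends to zero at infinity. We may therefore pass to the limit in the integral, which proves \eqref{weak}.

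The same argument applies to solutions of $Y_\tau=\mathcal LY$. It shows that $\|\mathcal SY_j\|^2-\|Y_j\|^2\to0$ whenever $Y_j\rightharpoonup0$, which means that $\mathcal S^*\mathcal S-I$ is compact. Hence the spectrum of $\mathcal S$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity. By Lemma \ref{lem:KH} there is at least one.

\smallskip\noindent\textbf{Step 2: an invariant cone.}
Choose $1<R_1<R_2$ such that $\mathcal S$ has no spectrum in $R_1\le|z|\le R_2$ and has some in $|z|>R_2$. Let $\Pi$ be the spectral projection for $|z|>R_2$. It is nonzero and has finite rank. Fix $n$ so large that $R_2^n>R_1^n+2$ and, for all $Y$,
\[
\|\mathcal S^n\Pi Y\|\ge R_2^n\|\Pi Y\|,\qquad \|\mathcal S^n(I-\Pi)Y\|\le R_1^n\|(I-\Pi)Y\| .
\]
Let $\mathcal C=\{Y:\ \|(I-\Pi)Y\|\le\|\Pi Y\|\}$. We claim that for large $m$, for all $\tau\in[\tau_1,\cT]$ and all solutions,
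\begin{equation}\label{cone}
\hat Y(\tau)\in\mathcal C\quad\Longrightarrow\quad\hat Y(\tau+n)\in\mathcal C\ \text{ and }\ \|\Pi\hat Y(\tau+n)\|\ge2\|\Pi\hat Y(\tau)\| .
\end{equation}
Otherwise there is a sequence of counterexamples with $\|\Pi\hat Y_m(\tau_m)\|=1$, and hence $\|\hat Y_m(\tau_m)\|\le2$. We may assume that $\hat Y_m(\tau_m)\rightharpoonup Y_\infty$. Then $\|\Pi Y_\infty\|=1$ and $\|(I-\Pi)Y_\infty\|\le1$. By \eqref{weak},
\[
\hat Y_m(\tau_m+n)=\mathcal S^nY_\infty+e_m,\qquad e_m\rightharpoonup0,\qquad \|e_m\|\le2+o(1).
\]
Since $\Pi e_m\to0$, we get
\[
\|\Pi\hat Y_m(\tau_m+n)\|\ge R_2^n-o(1),\qquad\|(I-\Pi)\hat Y_m(\tau_m+n)\|\le R_1^n+2+o(1),
\]
which is a contradiction.

\smallskip\noindent\textbf{Step 3: the initial datum.}
Fix $Y^0\in C_c^\infty(\R;\mathbb C^3)$ in the interior of $\mathcal C$, and solve backward from $\hat Y(\tau_1)=Y^0$. By \eqref{linenergy} and Lemma \ref{lem:reg} with $\tau_0=\tau_1$, we have $\|Y(0)\|_{H^1}\le e^{C\tau_1}$.

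Cut $Y(0)$ off near the two endpoints and mollify it, both at the scale $e^{-C'\tau_1}$. The error in $L^2$ is at most $e^{(C-C'/2)\tau_1}$, and the $H^s$ norm of the new datum is at most $e^{C_s\tau_1}$. Let $Y$ now denote the solution with this new datum. If $C'$ is large, \eqref{linenergy} gives $\hat Y(\tau_1)=Y^0+o(1)$, which lies in $\mathcal C$.

Put $\sigma=(\log2)/(4n)$ and recall that $\tau_1=o(\cT)$. Iterating \eqref{cone}, we find a time $\tau\le\cT$ with $\|Y(\tau)\|\ge e^{3\sigma\cT}$. Then $Z_1=e^{-2\sigma\cT}\Re(e^{i\vartheta}Y)$ has the required properties.
\end{proof}

\section{Finite time breakdown}\label{section4}

Proposition \ref{prop:main} follows from two statements. The first says that the instability survives in the nonlinear equation and produces a radial velocity of fixed size. The second says that a global smooth solution cannot behave in this way.

For a solution $V$ of $\mathcal P_{\tilde b}(V)=0$, a time $\tau_*\in[\tau_1,\cT]$ and $L_0>0$, consider the condition
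\begin{equation}\label{quiet}
\|(V-\bar V)(\tau)\|_3\le C_0\,e^{\sigma(\tau-\tau_*)}\qquad(0\le\tau\le\tau_*)
\end{equation}
and the quantity
\[
\mathcal N=\int_{\tau_*-L_0}^{\tau_*}\int_{|y-y_*(\tau_*)|\le L_0}\int_0^{2\pi}\rho v^2\ud\vartheta\ud y\ud\tau .
\]

\begin{prop}\label{prop:nonlinear}
There are positive constants $C_0,L_0,\kappa$ and, for each large $m$, a number $\eta_m\in(0,1)$ and a datum $(\rho^0_m,u^0_m)\in\mathcal X$, invariant under the rotation of angle $2\pi/m$, with the following properties. The data converge to $(1,\eps\chi\,e_\theta)$ in $C^\infty(\overline\Omega)$. If $\|\tilde b-b\|_{C^3}\le\eta_m$ and the solution with datum $(\rho^0_m,u^0_m)$ and damping $\tilde b$ is global, then \eqref{quiet} and $\mathcal N\ge\kappa$ hold for some $\tau_*\in[\tau_1,\cT]$.
\end{prop}

\begin{prop}\label{prop:sound}
Fix $C_0$ and $L_0$. Along a sequence $m\to\infty$, let $V$ be global smooth solutions of $\mathcal P_{\tilde b}(V)=0$, with dampings $\tilde b$ bounded in $C^3$. Assume that their total masses are bounded and that \eqref{quiet} holds for some $\tau_*\in[\tau_1,\cT]$. Then $\mathcal N\to0$.
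\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The rotation invariant solution is global by Proposition \ref{prop:layer}. Take the data of Proposition \ref{prop:nonlinear}. Suppose that, for infinitely many $m$, the solution is global for some damping with $\|\tilde b-b\|_{C^3}\le\eta_m$. Along these $m$ we have $\mathcal N\ge\kappa$, contradicting Proposition \ref{prop:sound}. It remains to discard finitely many terms of the sequence.
\end{proof}

Both proofs below use the rescaled relative energy
\[
\mathcal I(\tau)=m\int_\Omega\mathcal H\ud x=\iint\mathcal H\,r\ud\vartheta\ud y .
\]
In the original variables, all first derivatives of $\bar u$ are bounded except for the contribution of $\partial_r\bar w$. Hence \eqref{relative} gives, for $\tau\le2\cT$,
\begin{equation}\label{relscaled}
\mathcal I'\le C\iint|\bar w_y|\,\rho\,|v-\bar v|\,|w-\bar w|\ud\vartheta\ud y+\frac Cm\,\mathcal I+C\|\tilde b-b\|_{L^\infty}^2 .
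\end{equation}
In particular $\mathcal I'\le C\mathcal I+C\|\tilde b-b\|_{L^\infty}^2$. No smallness of $V-\bar V$ is needed here.

\begin{proof}[Proof of Proposition \ref{prop:nonlinear}]
\textbf{Step 1: an error estimate.}
Let $V^a=\bar V+Z^a$ be smooth on a time interval $[0,\tau_*]\subset[0,\cT]$, with vanishing radial velocity on the boundary. Let $V$ be the solution of $\mathcal P_{\tilde b}(V)=0$ with $V(0)=V^a(0)$. Put $\Theta=V-V^a$ and $E=\mathcal P_{\tilde b}(V^a)$. We claim that there are constants $\delta_1,C_1>0$ such that, as long as $\|Z^a\|_6+\|\Theta\|_3\le\delta_1$,
\begin{equation}\label{error}
\|\Theta(\tau)\|_3\le C_1\Big(\|E(\tau)\|_2+e^{C_1\tau}\|E(0)\|_2+\int_0^\tau e^{C_1(\tau-\tau')}\|E(\tau')\|_3\ud\tau'\Big).
\end{equation}

Indeed, $V^a$ is bounded in $C^4$, so $\mathcal M(V)\Theta=G$ with $\|G+E\|_s\le C\|\Theta\|_s$ for $s=2,3$. Put
\[
\Xi=\Theta^w_y-r^{-1}\Theta^v_\vartheta,\qquad
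\mathcal F=\sum_{|\alpha|\le3}\|\partial_{\tau,\vartheta}^\alpha\Theta\|_0+\|\Xi\|_2+\|\Theta\|_2 .
\]
The derivatives $\partial_\tau$ and $\partial_\vartheta$ preserve the boundary condition, so the symmetric energy estimate applies to $\partial^\alpha_{\tau,\vartheta}\Theta$ with no boundary term. In the equation for $\Xi$ the second derivatives of $\Theta^h$ cancel. Thus $D\Xi$ equals $G^w_y-r^{-1}G^v_\vartheta$ plus products of $\nabla\Theta$ with first derivatives of the coefficients of $\mathcal M(V)$. The field $D$ is tangent to the boundary. Estimating the commutators by means of $H^2\subset L^\infty$ and $H^1\subset L^4$, we obtain
\[
\mathcal F'\le C\big(\|\Theta\|_3+\|E\|_3\big).
\]

Since $c-|v|\ge1/2$, the first two equations and the definition of $\Xi$ express $\Theta_y$ through $\Theta_\tau$, $\Theta_\vartheta$, $\Xi$ and $G$. Eliminating the $y$-derivatives one at a time gives
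\[
\|\Theta\|_3\le C\big(\mathcal F+\|E\|_2+\|\Theta\|_3^2\big),
\]
and the last term can be absorbed. Finally $\Theta(0)=0$, so the equation gives $\|\Theta(0)\|_3\le C\|E(0)\|_2$. Gronwall's lemma proves \eqref{error}.

\smallskip\noindent\textbf{Step 2: the expansion.}
Fix an integer $N$ with $N\sigma>C_1$. Take $Z_1$ from Proposition \ref{prop:linear}, and define $Z_2,\dots,Z_N$ by
\[
\mathcal P'Z_j=-\sum_{i=1}^{j-1}\mathcal Q(Z_i,Z_{j-i}),\qquad Z_j(0)=0 .
\]
For small times the sources vanish near the boundary, so the $Z_j$ are smooth. They contain only modes $|n|\le N$. The number
\[
\mathcal A=\max_{1\le j\le N}\ \max_{0\le\tau\le\cT}\ e^{-\sigma\tau}\|Z_j(\tau)\|_0^{1/j}
\]
is at least $1$. Replacing $Z_1$ by $\mathcal A^{-1}Z_1$ replaces $Z_j$ by $\mathcal A^{-j}Z_j$ and only decreases the initial datum. We may therefore assume that $\mathcal A=1$. Let $(j_*,\tau_*)$ be a point where the maximum is attained. Then
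\begin{equation}\label{maxi}
\|Z_j(\tau)\|_0\le e^{j\sigma\tau}\quad(1\le j\le N,\ 0\le\tau\le\cT),\qquad\|Z_{j_*}(\tau_*)\|_0=e^{j_*\sigma\tau_*}.
\end{equation}

For each $s$, the norms $\|Z_j(0)\|_s$ tend to zero. We apply Lemma \ref{lem:reg} successively to $Z_1,\dots,Z_N$, with $\tau_0=0$, $\varsigma=j\sigma$ and $s=6+N-j$. This gives $\|Z_j(\tau)\|_6\le C_Ne^{j\sigma\tau}$.

Let $\lambda_0\in(0,1)$ be small, to be fixed below, and for $0\le\lambda\le\lambda_0$ put
\[
Z^a=\sum_{j=1}^N(\lambda e^{-\sigma\tau_*})^jZ_j,\qquad \eta_m=(\lambda_0e^{-\sigma\cT})^{N+1}.
\]
On $[0,\tau_*]$ we have $\|Z^a\|_6\le C_N\lambda_0e^{\sigma(\tau-\tau_*)}$. In $\mathcal P_b(\bar V+Z^a)$ all terms of degree at most $N$ in $\lambda$ cancel. Replacing $b$ by $\tilde b$ adds a term whose norm $\|\cdot\|_3$ is at most $Cm^{-1/2}\eta_m$. Hence
\[
\|E(\tau)\|_3\le C_N\big(\lambda_0e^{\sigma(\tau-\tau_*)}\big)^{N+1}.
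\]
If $\lambda_0$ is small and $V$ is global, \eqref{error} and a continuity argument give
\begin{equation}\label{theta}
\|\Theta(\tau)\|_3\le C_N\big(\lambda_0e^{\sigma(\tau-\tau_*)}\big)^{N+1}\qquad(0\le\tau\le\tau_*).
\end{equation}
This proves \eqref{quiet}. It also shows that $\rho\in[1/2,2]$ on $[0,\tau_*]$, so that $\mathcal I$ is comparable to $\|V-\bar V\|_0^2$ there.

\smallskip\noindent\textbf{Step 3: the choice of $\lambda$.}
The function $\lambda\mapsto Z^a(\tau_*)$ is a polynomial of degree at most $N$ with values in $L^2$. By \eqref{maxi}, its coefficient of degree $j_*$ has norm one. By Lagrange interpolation there is $\lambda\in[0,\lambda_0]$ with
\[
\|Z^a(\tau_*)\|_0\ge\delta_N\lambda_0^N,
\]
where $\delta_N>0$ depends only on $N$. We fix $\lambda_0$, independently of $m$, so small that $C_N\lambda_0\le\delta_N/2$ in \eqref{theta}. Then $\mathcal I(\tau_*)\ge\kappa_0$ for a constant $\kappa_0>0$.

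The datum $\bar V(0)+\lambda e^{-\sigma\tau_*}Z_1(0)$ does not depend on $\tilde b$, and we take it as $(\rho^0_m,u^0_m)$. It belongs to $\mathcal X$. In the original variables, its distance to $(1,\eps\chi\,e_\theta)$ in $C^s$ is at most $C_sm^se^{-\sigma\cT}$ for large $m$, and this tends to zero.

\smallskip\noindent\textbf{Step 4: the radial velocity.}
We have $\mathcal I(0)+\eta_m^2\le Ce^{-2\sigma\cT}$. By \eqref{relscaled}, $\kappa_0\le Ce^{C\tau_*-2\sigma\cT}$. Thus $\tau_*\ge\delta\cT\ge\tau_1$ for large $m$, and \eqref{limit} applies at $\tau_*$. Integrating \eqref{relscaled} and using \eqref{quiet}, we get
\[
\kappa_0\le o(1)+C\int_0^{\tau_*}\!\!\iint|\bar w_y|\,|v-\bar v|\,|w-\bar w|\ud\vartheta\ud y\ud\tau .
\]
By \eqref{quiet}, the times $\tau\le\tau_*-L_0$ contribute at most $Ce^{-2\sigma L_0}$. For the later times, \eqref{quiet} and \eqref{limit} show that the region $|y-y_*(\tau_*)|\ge L_0$ contributes at most $C\sup_{|y|\ge L_0}|U'|+o(1)$. We fix $L_0$ so large that these two contributions add up to at most $\kappa_0/2+o(1)$. On the remaining box $\bar v\to0$, and the Cauchy--Schwarz inequality gives $\kappa_0/2\le o(1)+C\mathcal N^{1/2}$. This proves $\mathcal N\ge\kappa$.
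\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sound}]
Move the origin of $(\tau,y)$ to $(\tau_*,y_*(\tau_*))$. Let $L\gg L_0$ be a large parameter. Constants denoted by $C$ do not depend on $L$, and $o(1)$ refers to $m\to\infty$ with $L$ fixed.

\smallskip\noindent\textbf{Step 1: the flow is quiet ahead of the wave.}
Put $c_L=c_*+L^{-4}$. For $-L\le\tau\le L^4$ consider the sections
\[
\mathcal D_\tau=\{(\vartheta,y):\ c_L(\tau+L)\le y\le L^5-c_L(\tau+L)\},
\]
which do not meet the boundary when $m$ is large. Let $Z=V-\bar V$ and $e(\tau)=\|Z(\tau)\|_{H^3(\mathcal D_\tau)}$. By \eqref{quiet}, $e(-L)\le Ce^{-\sigma L}$.

As long as $e\le L^{-5}$, \eqref{limit} and the Sobolev embedding give $|v|+c<c_L$ on $\mathcal D_\tau$. The lateral boundary terms in the energy estimate for $\mathcal M(V)$ then have the good sign. We have
\[
\mathcal M(V)Z=-\big(\mathcal M(V)-\mathcal M(\bar V)\big)\bar V+o(1)\quad\text{in }H^3(\mathcal D_\tau).
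\]
The usual $H^3$ estimate and \eqref{limit} therefore give
\[
e'\le C\big(\omega(\tau)+e\big)e+o(1),\qquad \omega(\tau)=\|U'\|_{C^3([c_*(\tau+L),\infty))}.
\]
The integral of $\omega$ over $[-L,\infty)$ is finite and independent of $L$. By Gronwall's lemma and continuity, $e(\tau)\le Ce^{-\sigma L}+o(1)$ on the whole interval $[-L,L^4]$.

Set $\xi=y-c_*\tau$, and split the strip $\{-L\le\tau\le L^4,\ -L\le\xi\le3L\}$ into
\[
\mathcal Z_1=\{\tau\ge-L/2,\ \xi\le2L\}
\]
and its complement $\mathcal Z_0$. The points of the strip with $\xi\ge2L$ lie in the sections $\mathcal D_\tau$, because $c_*\le3/2$. For $\tau\le-L/2$ we use \eqref{quiet}. We obtain
\begin{equation}\label{ahead}
|\rho-\rho_*|+|v|\le Ce^{-\sigma L/2}+o(1)\qquad\text{on }\mathcal Z_0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: Lighthill's equation.}
The conservation laws for mass and radial momentum are
\begin{align*}
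\rho_\tau+(\rho v)_y+r^{-1}(\rho w)_\vartheta&=-\frac{\rho v}{mr},\\
(\rho v)_\tau+(\rho v^2+p(\rho))_y+r^{-1}(\rho vw)_\vartheta&=\frac\rho m\Big(\frac{w^2-v^2}r-\tilde bv\Big).
\end{align*}
By \eqref{quiet} and \eqref{relscaled}, $\mathcal I$ is bounded on $[-L,L^4]$, uniformly in $m$. The right sides therefore tend to zero in $L^1$ on the strip. Put
\[
\varrho=\rho-\rho_*,\qquad \mathsf N=\rho v^2+p(\rho|\rho_*)\ge0,
\]
and recall that $p'(\rho_*)=c_*^2$. Let $\varphi(\tau,y)$ be a $C^2$ function supported in the strip. Test the first law with $\varphi_\tau$ and the second with $\varphi_y$. The $\vartheta$-derivatives drop out, and we find
\begin{equation}\label{lighthill}
\int\mathsf N\,\varphi_{yy}=\int\varrho\,(\varphi_{\tau\tau}-c_*^2\varphi_{yy})+o(1),
\end{equation}
where the integrals are in $(\tau,\vartheta,y)$. With $q=\min(\gamma,2)>1$, the convexity of $p$ gives
\begin{equation}\label{convex}
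\mathsf N\ge\delta\min(\varrho^2,|\varrho|^q).
\end{equation}

\smallskip\noindent\textbf{Step 3: the test function.}
Fix $\psi_0\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$, and an integer $n$ with $1-2/n\ge1/q$. Fix also $G_0\in C^3(\R)$ with $G_0(z)=(1+z)_+^4$ for $z\le2$ and $G_0(z)=0$ for $z\ge3$. Take $\varphi=\psi(\tau)G(\xi)$, where
\[
G(\xi)=L^2G_0(\xi/L),\qquad
\psi(\tau)=\begin{cases}\psi_0(\tau/L)^n,&\tau\le0,\\ \psi_0(\tau/L^4)^n,&\tau\ge0.\end{cases}
\]
Then
\[
\varphi_{yy}=\psi G'',\qquad \varphi_{\tau\tau}-c_*^2\varphi_{yy}=\psi''G-2c_*\psi'G' .
\]
The strip has measure at most $CL^5$ and the second derivatives of $\varphi$ are bounded. By \eqref{ahead}, the set $\mathcal Z_0$ contributes at most $CL^5e^{-\sigma L/2}+o(1)$ to each side of \eqref{lighthill}.

On $\mathcal Z_1$ we have
\[
0\le G''\le C,\qquad |G|+L|G'|\le CL^2G'',\qquad L^4|\psi'|+L^8|\psi''|\le C\psi^{1/q}.
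\]
Hence $|\varphi_{\tau\tau}-c_*^2\varphi_{yy}|\le CL^{-3}\psi^{1/q}G''$ there. We use \eqref{convex} and Young's inequality, with exponent $2$ where $|\varrho|\le1$ and with exponent $q$ where $|\varrho|>1$. Since $q\le2$, in both cases
\[
|\varrho|\,|\varphi_{\tau\tau}-c_*^2\varphi_{yy}|\le\tfrac12\,\mathsf N\,\psi G''+CL^{-6}.
\]
Inserting these bounds in \eqref{lighthill} gives
\[
\int_{\mathcal Z_1}\mathsf N\,\psi G''\le\frac CL+CL^5e^{-\sigma L/2}+o(1).
\]
For large $L$, the box that defines $\mathcal N$ lies in $\mathcal Z_1$, and $\psi G''\ge1$ on it. As $\mathsf N\ge\rho v^2$, we conclude that
\[
\limsup_{m\to\infty}\mathcal N\le\frac CL+CL^5e^{-\sigma L/2}.
\]
Letting $L\to\infty$ finishes the proof.
\end{proof}

\end{document}
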